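\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Levels of simple holomorphic eta quotients]{Doubly exponential growth of the levels of simple holomorphic eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier conjectured, and Mersmann proved, that there are finitely many simple holomorphic eta quotients of each weight $k/2$. We give an explicit bound for their levels and show that the logarithm of the largest level has exact order $2^k$. The lower bound comes from an explicit family of irreducible eta quotients, which disproves the bound conjectured by Bhattacharya. We also give a counterexample to his Reducibility Conjecture.
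\end{abstract}

\maketitle

\section{Introduction and notations}

Quotients of the Dedekind function $\eta(z)=q^{1/24}\prod_{n\geq1}(1-q^n)$, where $q=e^{2\pi iz}$, occur as generating series of core partitions \cite{GKS}, as specializations of the Macdonald identities \cite{Mac} and as theta series \cite{Ko}. Set $\eta_d(z):=\eta(dz)$. An \textit{eta quotient} is a finite product
\begin{equation*}
\eta^X=\prod_{d\geq1}\eta_d^{X_d},\qquad X_d\in\Z .
\end{equation*}
We write $\sigma(X):=\sum_d X_d$ and $\|X\|:=\sum_d|X_d|$. The \textit{weight} of $\eta^X$ is $\sigma(X)/2$, and its \textit{level} $N$ is the least common multiple of the elements of $\supp X$. It is \textit{primitive} if their greatest common divisor is $1$, and \textit{holomorphic} if it has no pole at the cusps of $\Gamma_0(N)$.

A nonconstant holomorphic eta quotient of level $N$ is \textit{irreducible} if it is not a product of two nonconstant holomorphic eta quotients. It is \textit{quasi-irreducible} if it is not such a product with both levels dividing $N$. It is \textit{simple} if it is primitive and quasi-irreducible.

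Zagier conjectured that there are only finitely many simple holomorphic eta quotients of a given weight (see \cite{Za,Bw}). Mersmann \cite{Me} proved this in 1991, and Bhattacharya \cite{Bw} simplified the proof. As pointed out in \cite[Section 1]{Bl}, neither proof gives an explicit bound for the level. On the basis of extensive computations, Bhattacharya proposed the following one \cite[Conjecture 1]{Bl}: if a primitive irreducible holomorphic eta quotient has weight $k/2$ and level $N$, then
\begin{equation}\label{eq:conj}
np\leq 4k^2\quad\text{for every prime power $p^n$ exactly dividing $N$.}
\end{equation}
This would make $\log N$ at most polynomial in $k$.

The goal of this paper is to find how large the level can really be. Our first result is an explicit form of Mersmann's theorem.

\begin{thm}\label{thm:upper}
The level $N$ of a simple holomorphic eta quotient of weight $k/2$ satisfies
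\[
\log N\leq 10^{25}\cdot 2^k .
\]
\end{thm}

We have not tried to optimize the constant. The factor $2^k$, however, is best possible.

\begin{thm}\label{thm:lower}
Set $k\geq2$, and let $N$ be any positive multiple of $2^{2^k+2}$ such that $N\leq 2^{2^{k+1}-2}$. Then
\begin{equation}\label{eq:family}
f_{k,N}(z):=\frac{\eta(z)\,\eta(Nz)}{\eta(2z)}\prod_{i=2}^{k}\frac{\eta\bigl(2^{2^i-2}z\bigr)^2}{\eta\bigl(2^{2^i-1}z\bigr)}
\end{equation}
is a primitive irreducible holomorphic eta quotient of weight $k/2$ and level $N$.
\end{thm}

Let $\mathcal N(k)$ be the largest level of a simple holomorphic eta quotient of weight $k/2$. As in \cite{Bl}, let $M_k$ be the least common multiple of the levels of the primitive irreducible ones of weight at most $k/2$.

\begin{cor}\label{cor:main}
For all $k\geq2$ we have
\[
2^{2^{k+1}-2}\leq \mathcal N(k)\leq \exp\bigl(10^{25}\cdot2^k\bigr).
\]
Moreover $\log\log M_k\asymp 2^k$, and \eqref{eq:conj} fails for every $k\geq4$.
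\end{cor}

For $k=2$ and $k=3$ the lower bound is $2^6$ and $2^{14}$. These are the largest powers of $2$ listed for those weights in \cite[Table 1]{Bl}.

Theorem \ref{thm:upper} applies to quasi-irreducible eta quotients, while Theorem \ref{thm:lower} produces irreducible ones. The Reducibility Conjecture of \cite{Bi} (see also \cite[Section 2]{Bl}) asserts that the two notions coincide, and Bhattacharya proved this for prime power levels. Factorizations of holomorphic eta quotients have recently been studied further in \cite{Bc,ZS}. Our last result shows that the two notions differ.

\begin{thm}\label{thm:red}
Consider the eta quotients of weight $24$ and level $195$
\[
f=\frac{\eta^{8}\,\eta_3^{41}\,\eta_{13}\,\eta_{195}^{25}}{\eta_5\,\eta_{15}^{10}\,\eta_{39}^{8}\,\eta_{65}^{8}},
\qquad
f^*=\frac{\eta^{41}\,\eta_3^{8}\,\eta_{39}\,\eta_{65}^{25}}{\eta_5^{10}\,\eta_{13}^{8}\,\eta_{15}\,\eta_{195}^{8}},
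\]
which are exchanged by the Atkin--Lehner involution at $3$. Both are holomorphic. The quotient $f$ is quasi-irreducible but not irreducible. The quotient $f^*$ is irreducible, but $f^*(3z)$ is not.
\end{thm}

The proof of Theorem \ref{thm:upper} keeps the principle of \cite{Me,Bw}: if a part of a holomorphic eta quotient has a pole, then some other exponent must lie close enough to cancel it. The new ingredient is a decomposition into blocks of positive weight, each of which is bounded in terms of its own weight alone. At most $k-1$ mergers then remain. They are controlled in much the same way as the denominators in the classical bounds for Egyptian fractions.

In Section \ref{sec:orders}, we describe the orders at the cusps by means of vectors of integers. In Section \ref{sec:blocks}, we establish the block decomposition, which is Theorem \ref{thm:blocks}. The last section contains the proofs of the results stated above.

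\section{Combinatorial properties of the orders at the cusps}\label{sec:orders}

Let $G$ be the multiplicative group of positive rational numbers. We identify $c\in G$ with the vector of integers $(v_p(c))_p$ formed by its valuations, and we set
\[
\rho(c,d):=\prod_p p^{|v_p(c)-v_p(d)|}.
\]
Thus $\log\rho$ is a distance on $G$. For a finitely supported $X:G\to\Z$ and $c\in G$, define
\[
a_X(c):=\sum_d\frac{X_d}{\rho(c,d)} .
\]
If $\eta^X$ is an eta quotient and $c$ is a positive integer, we also set
\begin{equation*}
o_X(c):=c\,a_X(c)=\sum_d X_d\,\frac{\gcd(c,d)^2}{d}.
\end{equation*}
When $f=\eta^X$, we write $a_f$ and $o_f$ for these functions. By Ligozat's formula \cite{Li} (see also \cite[Section 2]{Bw}), if the level of $\eta^X$ divides $N$, then its order at a cusp of $\Gamma_0(N)$ with denominator $c\mid N$ is $N o_X(c)/(24\gcd(c^2,N))$. Hence $\eta^X$ is holomorphic if and only if $a_X(c)\geq0$ for all $c\mid N$.

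For a nonempty finite set $C\subset G$, let $I_p$ be the smallest interval of $\Z$ containing $v_p(C)$. We define the \textit{box} and the \textit{span} of $C$ by
\[
B(C):=\{c\in G\mid v_p(c)\in I_p\text{ for all }p\},\qquad L(C):=\prod_p p^{\max I_p-\min I_p}.
\]
If $\eta^X$ is primitive, then $L(\supp X)$ is its level. Arguing one prime at a time, we see that
\begin{equation}\label{eq:span}
L(C\cup D)\leq L(C)\,L(D)\,\rho(c,d)\quad\text{for all } c\in B(C),\ d\in B(D).
\end{equation}

\begin{lem}\label{lem:box}
Let $\eta^X$ be a nonconstant eta quotient and set $C=\supp X$. If $\eta^X$ is holomorphic, then $a_X\geq0$ on all of $G$. Otherwise, there is $c\in B(C)$ such that $a_X(c)\leq-1/L(C)$.
\end{lem}

\begin{proof}
Given $c\in G$, define $c'\in B(C)$ by moving each $v_p(c)$ to the nearest point of $I_p$. Then $\rho(c,d)=\rho(c,c')\rho(c',d)$ for all $d\in C$, so $a_X(c)$ and $a_X(c')$ have the same sign. The elements of $B(C)$ divide the level. Hence holomorphy, nonnegativity on $B(C)$ and nonnegativity on $G$ are equivalent. Finally, $\rho(c,d)$ divides $L(C)$ for $c,d\in B(C)$, so $L(C)\,a_X$ takes integer values on $B(C)$.
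\end{proof}

For a finite set of primes $P$, let $G_P$ be the subgroup of $G$ that it generates, and set
\[
Z_P:=\sum_{c\in G_P}\frac1{\rho(c,1)}=\prod_{p\in P}\frac{p+1}{p-1}.
\]
The next lemma restates the valence formula and the tridiagonal inversion of the order matrix, which underlie the bounds for $\|X\|$ in \cite{Me,RW,Bw}.

\begin{lem}\label{lem:inverse}
If $X$ is supported in a coset $\Gamma$ of $G_P$, then
\[
\sum_{c\in\Gamma}a_X(c)=Z_P\,\sigma(X)\qquad\text{and}\qquad \|X\|\leq Z_P\sum_{c\in\Gamma}|a_X(c)|.
\]
In particular, a nonconstant holomorphic eta quotient has weight at least $1/2$.
\end{lem}

\begin{proof}
The equality follows from the definition of $Z_P$. For $p\in P$, consider the operator
\begin{equation}\label{eq:Dp}
(D_pa)(c):=\frac{(p^2+1)\,a(c)-p\,a(pc)-p\,a(c/p)}{p^2-1}.
\end{equation}
It sends the function $p^v\mapsto p^{-|v|}$ to the indicator function of $v=0$. Hence $X=\bigl(\prod_{p\in P}D_p\bigr)a_X$ on $\Gamma$. The inequality follows, since $D_p$ has norm at most $(p+1)/(p-1)$ on $\ell^1(\Gamma)$. If $a_X\geq0$, we obtain $\|X\|\leq Z_P^2\,\sigma(X)$, which gives the last assertion.
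\end{proof}

Note that $o_X$ determines $X$: if $o_X=0$, then both $\eta^{X}$ and $\eta^{-X}$ are holomorphic, so $X=0$. We will also need a special case of the level lowering used in \cite{Bi}.

\begin{lem}\label{lem:proj}
Let $\eta^X$ be holomorphic and let $P$ be a finite set of primes. Replace each $\eta_d$ by $\eta_{d'}$, where $d'$ is the largest divisor of $d$ with no prime factor in $P$. The resulting eta quotient $\eta^{X'}$ is holomorphic and has the same weight.
\end{lem}

\begin{proof}
If $c$ is a positive integer with no prime factor in $P$, then $Z_P\,a_{X'}(c)=\sum_{r\in G_P}a_X(cr)\geq0$.
\end{proof}

\begin{ex}
For $f=\eta/\eta_2$, we have $o_f(1)=1/2$ and $o_f(2^v)=-1$ for all $v\geq1$. For $g=\eta_{2^{2m}}^2/\eta_{2^{2m+1}}$, we have
\begin{equation}\label{eq:pieces}
o_g(2^v)=\tfrac32\cdot4^{v-m}\quad\text{if } v\leq 2m,\qquad o_g(2^v)=0\quad\text{if } v>2m.
\end{equation}
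Thus $g$, which has weight $1/2$, cancels the poles of $f$ in the whole range $m\leq v\leq2m$. This is the source of the doubling in \eqref{eq:family}.
\end{ex}

\section{Block decomposition of a holomorphic eta quotient}\label{sec:blocks}

The aim of this section is to prove Theorem \ref{thm:blocks}, the main step towards Theorem \ref{thm:upper}. We fix a nonconstant holomorphic eta quotient $\eta^X$ and set $S=\supp X$. For $C\subset S$, let $X_C$ be the restriction of $X$ to $C$. We abbreviate $\sigma(C):=\sigma(X_C)$ and $\|C\|:=\|X_C\|$.

\begin{definition}\label{def:block}
Set $y(u):=(1000u)^{24}$. A nonempty set $C\subset S$ is \emph{tight} if it is connected in the graph which joins $d,e\in C$ whenever $\rho(d,e)\leq y(\|C\|)$. A \emph{block} is a maximal tight subset of $S$.
\end{definition}

Singletons are tight, and the union of two intersecting tight sets is tight. Hence the blocks form a partition of $S$.

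\begin{thm}\label{thm:blocks}
Every block $C$ satisfies
\[
\sigma(C)\geq1,\qquad \|C\|\leq10^{21}\,\sigma(C)^2,\qquad \log L(C)\leq2\cdot10^{24}\,\sigma(C)^3 .
\]
\end{thm}

Two lemmas are needed. The first one shows that few exponents lie near a block.

\begin{lem}\label{lem:far}
Let $C$ be a block. List the points of $S\setminus C$ as $e_1,e_2,\dots$, repeating each point $e$ exactly $|X_e|$ times, in such a way that $R_j:=\min_{d\in C}\rho(d,e_j)$ is nondecreasing. Then $R_j>y(\|C\|+j)$ for all $j$.
\end{lem}

\begin{proof}
The set $C'=C\cup\{e_1,\dots,e_j\}$ satisfies $\|C'\|\geq\|C\|+j$. If $R_j\leq y(\|C\|+j)$, then $C'$ is tight, which contradicts the maximality of $C$.
\end{proof}

The second one bounds the overlap between the contributions of two distant points.

\begin{lem}\label{lem:overlap}
Let $\Gamma$ be a coset of $G_P$. For $d\in\Gamma$ and $e\in G$, we have
\[
\sum_{c\in\Gamma}\min\left(\frac1{\rho(c,d)},\frac1{\rho(c,e)}\right)\leq\frac{4Z_P}{\rho(d,e)^{1/6}} .
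\]
\end{lem}

\begin{proof}
We bound the minimum by the geometric mean, so that the sum factors over the primes. Set $\delta=|v_p(d)-v_p(e)|$. A prime $p\notin P$ contributes $p^{-\delta/2}$, and a prime $p\in P$ contributes
\[
\sum_{v\in\Z}p^{-(|v|+|v-\delta|)/2}=p^{-\delta/2}\left(\delta+\frac{p+1}{p-1}\right)\leq(\delta+1)\,p^{-\delta/2}\,\frac{p+1}{p-1}.
\]
The quantity $(\delta+1)p^{-\delta/3}$ is at most $2$, $1.45$, $1.17$ and $1.05$ for $p=2,3,5$ and $7$ respectively, and at most $1$ for $p\geq11$. The product of these bounds is less than $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Set $A=\|C\|$, $s=\sigma(C)$ and $y=y(A)$. Let $P$ be the set of primes up to $y$, and write $Z=Z_P$. Since $C$ is tight, it lies in a single coset $\Gamma$ of $G_P$.

Rosser and Schoenfeld \cite{RS} proved that $\prod_{p\leq x}\frac p{p-1}<e^\gamma(1+\log^{-2}x)\log x$ for all $x>1$. As $\frac{p+1}{p-1}\leq\bigl(\frac p{p-1}\bigr)^2$, this gives $Z\leq(2\log y)^2$. Using $\log x\leq3x^{1/8}$, we get
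\begin{equation}\label{eq:Z}
Z^2\leq\bigl(48\log(1000A)\bigr)^4\leq144^4\sqrt{1000A}\leq1.5\cdot10^{10}\sqrt A .
\end{equation}

Set $b(c):=\max(0,-a_{X_C}(c))$. We have two upper bounds for $b(c)$, namely
\[
b(c)\leq\sum_{d\in C}\frac{|X_d|}{\rho(c,d)}\qquad\text{and}\qquad b(c)\leq\sum_{j}\frac1{\rho(c,e_j)}.
\]
The first one is trivial, and the second one holds because $a_X(c)\geq0$. For nonnegative numbers, $\min(\sum_iu_i,\sum_jv_j)\leq\sum_{i,j}\min(u_i,v_j)$. We apply this with each $d\in C$ repeated $|X_d|$ times. Lemmas \ref{lem:far} and \ref{lem:overlap} then yield
\[
\sum_{c\in\Gamma}b(c)\leq4ZA\sum_{j\geq1}\bigl(1000(A+j)\bigr)^{-4}\leq\frac{4Z}{3\cdot10^{12}A^2}.
\]
Since $|a_{X_C}|=a_{X_C}+2b$, Lemma \ref{lem:inverse} gives
\[
A\leq Z^2s+\frac{8Z^2}{3\cdot10^{12}A^2}.
\]
By \eqref{eq:Z}, the last term is at most $0.04$, hence less than $A/2$. Therefore $A\leq2Z^2s$. This forces $s\geq1$. Using \eqref{eq:Z} again, we find $\sqrt A\leq3\cdot10^{10}s$, so that $A\leq10^{21}s^2$.

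Finally, $C$ has at most $A$ elements. Applying \eqref{eq:span} along a spanning tree of the graph in Definition \ref{def:block}, we get $L(C)\leq y^{A}$. Thus
\[
\log L(C)\leq24A\log(1000A)\leq24\cdot10^{21}s^2\,(56+2\log s)\leq2\cdot10^{24}s^3.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:red}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\eta^X$ be simple, of weight $k/2$ and level $N$, and keep the notation of Section \ref{sec:blocks}. Set $K=10^{25}$ and $\phi(s):=K(2^s-3/2)$. Call a partition of $S$ \textit{admissible} if each part $U$ is a union of blocks and satisfies $\log L(U)\leq\phi(\sigma(U))$. By Theorem \ref{thm:blocks}, each part then satisfies
\[
\sigma(U)\geq1\qquad\text{and}\qquad\|U\|\leq10^{21}\sigma(U)^2 .
\]
The partition into blocks is admissible, because $s^3\leq5(2^s-3/2)$ for all integers $s\geq1$. Choose an admissible partition with as few parts as possible. We claim that $\eta^{X_U}$ is holomorphic for every part $U$.

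Suppose that this fails for $U$. By Lemma \ref{lem:box}, there is $c\in B(U)$ with $a_{X_U}(c)\leq-1/L(U)$. Number the other parts $V_1,V_2,\dots$ so that $R_j:=\min_{e\in V_j}\rho(c,e)$ is nondecreasing. From $a_X(c)\geq0$ we get
\[
\sum_j\frac{\|V_j\|}{R_j}\geq\frac1{L(U)} .
\]
Since $\sum_{j\geq1}1/(2j^2)<1$, there is an index $t\geq1$ such that $R_t\leq2t^2\,\|V_t\|\,L(U)$.

Set $W=U\cup V_1\cup\dots\cup V_t$. Write $s=\sigma(U)$, $s_j=\sigma(V_j)$ and $w=s_1+\dots+s_t$, so that $w\geq t$. Applying \eqref{eq:span} $t$ times, always with the same point $c$, we obtain
\begin{align*}
\log L(W)&\leq\log L(U)+\sum_{j=1}^t\bigl(\log L(V_j)+\log R_j\bigr)\\
&\leq(t+1)\phi(s)+\sum_{j=1}^t\phi(s_j)+t\log\bigl(2\cdot10^{21}w^4\bigr).
\end{align*}
The last term is at most $50w^2$. On the other hand, we have $2^s\geq2$, $2^w\geq t+1$ and $\sum_j(2^{s_j}-1)\leq2^w-1$. Hence
\begin{align*}
\phi(s+w)-(t+1)\phi(s)-\sum_{j=1}^t\phi(s_j)&=K\Bigl(2^s(2^w-t-1)-\sum_{j=1}^t2^{s_j}+3t\Bigr)\\
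&\geq K\bigl(2(2^w-t-1)-(2^w-1+t)+3t\bigr)\\
&=K(2^w-1)\geq50w^2 .
\end{align*}
It follows that $\log L(W)\leq\phi(s+w)=\phi(\sigma(W))$. Replacing $U,V_1,\dots,V_t$ by $W$ gives an admissible partition with fewer parts. This contradiction proves the claim.

Thus $\eta^X=\prod_U\eta^{X_U}$ is a product of nonconstant holomorphic eta quotients whose levels divide $N$. As $\eta^X$ is quasi-irreducible, there is only one part. As it is primitive, $\log N=\log L(S)\leq\phi(k)<K\cdot2^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The weight, the level and the primitivity can be read from \eqref{eq:family}. Set $m_i=2^i-1$, so that $m_{i+1}=2m_i+1$, and set $m=m_k$. Write $N=2^nt$ with $t$ odd. The assumptions read
\[
n\geq m+3\qquad\text{and}\qquad N\leq4^m .
\]
We have $f_{k,N}=r\,\eta_N$, where $r=(\eta/\eta_2)\prod_{i=1}^{k-1}\eta_{2^{2m_i}}^2/\eta_{2^{2m_i+1}}$.

The intervals $[m_i,2m_i]$ with $1\leq i<k$ cover the integers from $1$ to $m-1$. By \eqref{eq:pieces}, we therefore have $o_r(2^v)>0$ for $0\leq v<m$, and $o_r(2^v)=-1$ for $v\geq m$. For $0\leq v\leq n$ and $t'\mid t$,
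\[
o_{f_{k,N}}(2^vt')=o_r(2^v)+\frac{4^v\,t'^2}{N}\geq0 ,
\]
since $N\leq 4^m$. Hence $f_{k,N}$ is holomorphic.

We turn to irreducibility. By Lemmas \ref{lem:inverse} and \ref{lem:proj}, a factorization of $f_{k,N}$ gives a factorization of $f_{k,2^n}$ into two holomorphic eta quotients of positive weight whose levels are powers of $2$. It suffices to exclude the latter. Set $F(v):=o_{f_{k,2^n}}(2^v)$. By \eqref{eq:pieces},
\begin{equation}\label{eq:F}
F(v)=\begin{cases}
1/2+\theta_1/4&\text{if }v=0,\\
4^{v-m_i}\theta_i-1&\text{if }m_i\leq v\leq2m_i\text{ and }1\leq i<k,\\
2^{2\min(v,n)-n}-1&\text{if }v\geq m,
\end{cases}
\end{equation}
where $\theta_{k-1}=3/2+2^{m-1-n}$ and $\theta_i=3/2+4^{m_i-m_{i+1}}\theta_{i+1}$ for $i<k-1$. Both $2^{m-1-n}$ and $4^{m_i-m_{i+1}}$ are at most $1/16$, so $\theta_i\leq8/5$ for all $i$.

The exponent of $\eta$ in $f_{k,2^n}$ is $1$. Hence one of the two factors, say $g=\prod_{j\geq0}\eta_{2^j}^{x_j}$, has $x_0$ even. We shall prove that $g=1$. Write $o(v):=o_g(2^v)$, $a(v):=2^{-v}o(v)$ and $\beta_v:=\sum_{j\leq v}2^jx_j$. All the $\beta_v$ are even, and we have
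\begin{equation}\label{eq:beta}
0\leq o(v)\leq F(v),\qquad o(v)=\beta_v+4^v\sum_{j>v}2^{-j}x_j,\qquad 3\beta_v=4o(v)-o(v+1).
\end{equation}

\smallskip
\emph{Step 1: $x_j=0$ whenever $m_i<j\leq2m_i-2$ and $i<k$.} By \eqref{eq:F}, we have $0\leq a(v)\leq\frac85\,2^{v-2m_i}$ for $m_i\leq v\leq2m_i$. By \eqref{eq:Dp},
\[
3x_j=5a(j)-2\bigl(a(j-1)+a(j+1)\bigr).
\]
This is the difference of two numbers lying between $0$ and $8\cdot2^{j-2m_i}\leq2$. Hence $x_j=0$.

\smallskip
\emph{Step 2: $\beta_{m_i}=0$ for $1\leq i\leq k$.} For $i<k$, \eqref{eq:F} and \eqref{eq:beta} give $-27/5\leq3\beta_{m_i}\leq12/5$, so the even integer $\beta_{m_i}$ vanishes. Since $\beta_{m_{k-1}}=0$, Step 1 shows that $\beta_m$ is a multiple of $2^{2m_{k-1}-1}=2^{m-2}$. But
\[
|3\beta_m|\leq\max\bigl(4F(m),F(m+1)\bigr)<2^{2m+2-n}\leq2^{m-1},
\]
so $\beta_m=0$ as well.

\smallskip
\emph{Step 3: $x_j=0$ for $j>m$.} Set $u=\prod_{j>m}\eta_{2^j}^{x_j}$. Since $\beta_m=0$, we have for all $v\geq m$
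\[
0\leq o_u(2^v)=o(v)\leq F(v)=o_{\eta_{2^n}}(2^v)-1 .
\]
By Lemma \ref{lem:box}, both $u$ and $\eta_{2^n}/u$ are holomorphic, and the latter is nonconstant. So $u$ has weight at most $0$, and $u=1$ by Lemma \ref{lem:inverse}.

\smallskip
\emph{Step 4: $x_j=0$ for $j>1$.} Otherwise the largest $j$ with $x_j\neq0$ satisfies $m_i<j\leq m_{i+1}$ for some $1\leq i<k$. Set $(x,y,z)=(x_{2m_i-1},x_{2m_i},x_{2m_i+1})$, except that we set $x=0$ if $i=1$. By Step 1, these are the only possibly nonzero exponents with index greater than $m_i$. Step 2 gives $x+2y+4z=0$, and then
\[
o(m_i)=2x+y+\tfrac12z=-\tfrac32(2y+5z).
\]
As $0\leq o(m_i)\leq3/5$, we get $2y+5z=0$. Hence $(x,y,z)=(-2h,5h,-2h)$ for some $h\in\Z$. Now $a(2m_i)=x/2+y+z/2=3h$ lies in $[0,8/5]$. So $h=0$, a contradiction.

\smallskip
Finally, $x_0+2x_1=\beta_1=0$, and $o(0)=-\frac32x_1$ lies in $[0,9/10]$. Therefore $x_0=x_1=0$ and $g=1$.
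\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The bounds on $\mathcal N(k)$ are given by Theorems \ref{thm:upper} and \ref{thm:lower}. Set $x=2^{2^k-4}$. Every positive integer up to $x$ divides one of the levels in Theorem \ref{thm:lower}. Hence $M_k$ is a multiple of $\operatorname{lcm}(1,\dots,x)$ and a divisor of $\operatorname{lcm}(1,\dots,\mathcal N(k))$. Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,u)\asymp u$, for $u\geq2$, gives $\log\log M_k\asymp2^k$. For $k\geq4$ we have $x/2>4k^2$, and any prime in $(x/2,x]$ violates \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Set
\[
E_\infty=\frac{\eta\,\eta_{65}^{65}}{\eta_5^5\,\eta_{13}^{13}},\qquad E_0=\frac{\eta^{65}\,\eta_{65}}{\eta_5^{13}\,\eta_{13}^5}.
\]
The function $o_{E_\infty}(c)$ equals $24\cdot168$ if $65\mid c$, and vanishes otherwise. The function $o_{E_0}(c)$ equals $24\cdot168/65$ if $\gcd(c,65)=1$, and vanishes otherwise. Hence the eta quotients $u$ of level dividing $65$ with $o_u(5)=o_u(13)=0$ are the formal products $[x,y]:=(E_\infty^xE_0^y)^{1/24}$, with $x,y\in\mathbb Q$, whose exponents are integers. The latter condition says that $x+65y$, $5x+13y$, $13x+5y$ and $65x+y$ lie in $24\Z$. Eliminating $x$ gives $13y,35y\in\Z$, and the condition is seen to be equivalent to
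\[
(x,y)\in\Lambda:=\{(x,y)\in\Z^2\mid y\equiv7x \bmod{24}\}.
\]

For $\xi_0,\xi_1,\xi_2\in\Lambda$, consider $u=[\xi_0](z)\,[\xi_1](3z)\,[\xi_2](9z)$ and the vectors
\[
O_0=\xi_0+\tfrac13\xi_1+\tfrac19\xi_2,\qquad O_1=\xi_0+3\xi_1+\xi_2,\qquad O_2=\xi_0+3\xi_1+9\xi_2 .
\]
Given $c$, write $O_{\min(v_3(c),2)}=(x,y)$. Then $o_u(c)$ equals $168x$ if $65\mid c$, equals $168y/65$ if $\gcd(c,65)=1$, and vanishes otherwise. The first two rows of the following table are $f$ and $f^*$, and the third one defines an eta quotient $g$ of level $585$.
\[
\begin{array}{c|ccc|ccc}
 &\xi_0&\xi_1&\xi_2&O_0&O_1&O_2\\ \hline
f&(-3,3)&(9,15)&0&(0,8)&(24,48)&(24,48)\\
f^*&(9,15)&(-3,3)&0&(8,16)&(0,24)&(0,24)\\
g&0&(-1,17)&(3,-3)&(0,16/3)&(0,48)&(24,24)
\end{array}
\]
Thus $f$, $f^*$, $g$ and $f/g$ are holomorphic and nonconstant, and $f$ is not irreducible.

Suppose that $f$ is a product of two holomorphic eta quotients of levels dividing $195$. For either factor $u$, the function $o_u$ vanishes at $5,13,15$ and $39$. Hence $u=[\xi_0](z)\,[\xi_1](3z)$ with $\xi_0,\xi_1\in\Lambda$. The vector $3O_0=3\xi_0+\xi_1$ belongs to $\Lambda\cap(\{0\}\times[0,24])$, so it equals $0$ or $(0,24)$. One of the two factors therefore has $O_0=0$. For this factor $O_1=-8\xi_0$, so
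\[
-\xi_0\in\Lambda\cap\bigl([0,3]\times[0,6]\bigr)=\{0\},
\]
and the factor is constant. Hence $f$ is quasi-irreducible.

The reflections $v_3\mapsto1-v_3$ and $v_3\mapsto2-v_3$ of $G$ preserve $\rho$, hence holomorphy. They send $f$ to $f^*$ and to $f^*(3z)$ respectively. Therefore $f^*$ is quasi-irreducible and $f^*(3z)$ is not irreducible.

It remains to prove that $f^*$ is irreducible. By Lemma \ref{lem:proj}, it suffices to show that a holomorphic factor $u$ of $f^*$ whose level involves only the primes $3$, $5$ and $13$ has squarefree level. We use three facts, in which $p$ is a prime and $w$ is a nonconstant eta quotient.
\begin{enumerate}
\item[(a)] Suppose that $p^e$ exactly divides the level of $w$, with $e\geq2$. Let $w'\neq1$ be the eta quotient of level prime to $p$ in which $\eta_d$ has the exponent that $\eta_{p^ed}$ has in $w$. For $c$ prime to $p$, the definition of $o_w$ gives
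\[
o_w(p^ec)-o_w(p^{e-1}c)=p^{e-2}(p^2-1)\,o_{w'}(c).
\]
\item[(b)] Suppose that $o_w$ vanishes at all multiples of $p$. By (a), $w=w_0(z)/w_1(pz)$ with $w_0,w_1$ of level prime to $p$. The vanishing then gives $w_0=w_1^p$. Thus $o_w(c)=(p-1/p)\,o_{w_1}(c)$ for $c$ prime to $p$.
\item[(c)] Suppose that the level of $w$ is a power of $p$ and that $o_w(1)=0$. Let $j$ be the least integer such that $\eta_{p^j}$ has an exponent $x\neq0$ in $w$. Then $o_w(p^{j+1})=-(p^2-1)p^jx$, so $\max|o_w|\geq p^2-1$.
\end{enumerate}
Assume that $p^2$ divides the level of $u$. Since $0\leq o_u\leq o_{f^*}$, fact (a) provides $u'\neq1$ such that
\[
(p^2-1)\,|o_{u'}(c)|\leq o_{f^*}(pc)\quad\text{for all $c$ prime to $p$}.
\]
If $p=3$, then $o_{u'}$ vanishes at the multiples of $5$ and of $13$, and $|o_{u'}|\leq3\cdot168/65$. Applying (b) twice gives $|o_{u'}(1)|\geq24\cdot168/65$, a contradiction. If $\{p,p'\}=\{5,13\}$, then $o_{u'}$ vanishes at $1$ and at the multiples of $3$, and $(p^2-1)|o_{u'}|\leq8\cdot168$. Applying (b) at $3$ and then (c) at $p'$ gives
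\[
(p^2-1)\max|o_{u'}|\geq\tfrac83\,(p^2-1)(p'^2-1)=64\cdot168,
\]
again a contradiction.
\end{proof}

\end{document}
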